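\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}

\newcommand \set [1]{\{#1\}}
\newcommand \seq [1]{\langle #1 \rangle}
\newcommand \restr [1] {\mathord{\upharpoonright}_{#1}}
\newcommand \card [1] {\lvert#1\rvert}
\newcommand \subs {\subseteq}
\newcommand \Z {\mathbb{Z}}
\newcommand \Q {\mathbb{Q}}
\newcommand \Qpos {\Q^{\geq 0}}
\newcommand \U {\mathbb{U}}
\newcommand \Aut {\operatorname{Aut}}
\newcommand \Iso {\operatorname{Iso}}
\newcommand \Per {\operatorname{Per}}
\newcommand \diam {\operatorname{diam}}

\title{Generic dc-automorphisms via periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

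\begin{document}

\maketitle

\begin{abstract}
We give a short direct proof of the theorem of Barto\v{s}, Kubi\'s, Kwiatkowska and Malicki that the group $\Aut(\U)$ of dc-automorphisms of the countable rational Urysohn ultrametric space has a comeager conjugacy class.

The idea is that a typical dc-automorphism is determined up to conjugacy by its periodic points: it acts on them isometrically, and the rest of the space splits into spheres that it permutes freely.

The proof describes the comeager class explicitly. It also shows that every coset of the isometry group contains a relatively comeager orbit under conjugation by isometries.
\end{abstract}

\tableofcontents

\section{Introduction}

In an \emph{ultrametric space} the distance between the ends of a finite chain of points is at most the longest step of the chain, with equality whenever one step is longer than all the others.
For $r>0$ we write $B_r(x)=\set{y: d(x,y)<r}$ for a \emph{ball} and $S_r(x)=\set{y: d(x,y)=r}$ for a \emph{sphere}.

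Barto\v{s}, Kubi\'s, Kwiatkowska and Malicki~\cite{paper1} treat the ordered set of distances of such a space as a second sort. Automorphisms, called \emph{dc-automorphisms}, may then move the distances.
The Fra\"iss\'e limit of the finite two-sorted spaces is the countable rational Urysohn ultrametric space $\U$.
In~\cite{paper2} the same authors prove that $\Aut(\U)$ has a comeager conjugacy class, that is, $\U$ has a \emph{generic} dc-automorphism.
Generic isometries of ultrametric spaces had been studied earlier by Malicki~\cite{Mal}.

The proof in~\cite{paper2}, the only one we know of, verifies the criterion of Ivanov~\cite{Iv} and Kechris--Rosendal~\cite{KR}.
It amalgamates automorphisms of infinite linear orders and then, using Dedekind completions, of infinite ultrametric spaces.
It returns to finite structures through a theory of determined partial automorphisms, related to~\cite{KuTr,KaRzSi}, and an analysis of their one-point extensions in both sorts.

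We use none of these steps.
We keep the action $\phi$ on distances fixed, so that only points are ever perturbed, and we construct the conjugating map directly.
The key remark is that if $y$ is a periodic point of $f$ and $\phi(r)\neq r$, then the iterates of $S_r(y)$ are pairwise disjoint, and their mutual distances can be read off from their centers and radii.
A conjugacy may therefore be prescribed by an arbitrary isometry on one of these spheres and propagated to the others.
The argument runs as follows.
\begin{itemize}
\item Typically, such spheres cover all non-periodic points (Proposition~\ref{anchored}).
\item Typically, the periodic points have the natural extension property (Proposition~\ref{saturated}).
\item Two maps with these properties and the same $\phi$ are conjugate by an isometry (Proposition~\ref{conjugate}).
So there is a generic dc-automorphism over \emph{every} $\phi$ (Theorem~\ref{cosets}).
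\item Taking for $\phi$ the generic automorphism of the rationals, we obtain the main theorem of~\cite{paper2}, together with the additional properties of the generic dc-automorphism found there (Corollary~\ref{main}).
\end{itemize}
The characterization of amalgamation bases, which is the tool in~\cite{paper2}, is neither used nor reproved.

Several ingredients have precedents.
The distinction between fixed and non-fixed distances along an orbit comes from~\cite[Section~3]{paper2}, and the counting in Lemma~\ref{horizontal} is adapted from the proof of~\cite[Theorem~3.10]{paper2}.
Closing an orbit at a first return is a standard device of topological dynamics.
Our treatment of finite invariant sets follows Hodges--Hodkinson--Lascar--Shelah~\cite{HHLS}.
Propagating a conjugacy from a fundamental domain is the classical method for linear orders~\cite{Hol,T}.

\section{Preliminaries}

\subsection{The space and its dc-automorphisms}

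All ultrametric spaces below have rational distances.
The space $\U$ is the countable one with the \emph{extension property}: if $A\subs B$ are finite ultrametric spaces, then every isometric embedding $A\to\U$ extends to an isometric embedding $B\to\U$.
(For its identification with the two-sorted limit see~\cite[Theorem~3.11]{paper1}.)

A \emph{dc-automorphism} of $\U$ is a bijection $f$ for which there is an order automorphism $D_f\in\Aut(\Qpos)$ satisfying
\[
    d(fx,fy)=D_f(d(x,y)) \qquad\text{for all } x,y\in\U.
\]
The groups $\Aut(\U)$ and $\Aut(\Qpos)$ are Polish under pointwise convergence, with $\U$ and $\Qpos$ discrete.
Every distance is attained in $\U$, so $D\colon f\mapsto D_f$ is a well-defined continuous homomorphism.
Its kernel is the isometry group $\Iso(\U)$.
For $\phi\in\Aut(\Qpos)$ let $G_\phi$ be the closed set $\set{f: D_f=\phi}$.

\begin{lm}\label{extension}
Let $\phi\in\Aut(\Qpos)$. Every finite partial map $p$ of $\U$ satisfying $d(px,py)=\phi(d(x,y))$ on its domain extends to an element of $G_\phi$.
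In particular, finite partial isometries extend to isometries of $\U$, and $D$ is surjective and open.
\end{lm}
\begin{proof}
The map $p$ is a partial isometry from $\seq{\U,\phi\circ d}$ to $\seq{\U,d}$.
Both spaces have the extension property, so back-and-forth extends $p$ to an isometry of the first onto the second.
For openness, let $f\in\Aut(\U)$ and let $A\subs\U$ be finite. If $\psi$ agrees with $D_f$ on the distances occurring in $A$, then $f\restr{A}$ extends to an element of $G_\psi$.
\end{proof}

Given $f\in G_\phi$, we call a distance $r$ \emph{fixed} if $\phi(r)=r$, and \emph{moving} otherwise.
If $r$ is moving, then $(\phi^n(r))_{n\in\Z}$ is a strictly monotone sequence of moving distances.
It follows that all distances in the set $\Per(f)$ of periodic points of $f$ are fixed, so $f$ acts on $\Per(f)$ isometrically.

\subsection{The generic automorphism of the rationals}

The next theorem is classical. It is used only in Corollary~\ref{main}, and we recall its proof for completeness.

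\begin{tw}[Truss~\cite{T}]\label{Truss}
The group $\Aut(\Q,<)\cong\Aut(\Qpos)$ has a comeager conjugacy class.
\end{tw}
\begin{proof}
The \emph{orbitals} of $\phi\in\Aut(\Q,<)$ are the convex hulls of its orbits.
They partition $\Q$ and are of three kinds: fixed points, intervals moved up, and intervals moved down.
Call $\phi$ \emph{rich} if every kind occurs between any two orbitals, as well as above and below each orbital.
For rich $\phi$ and $\psi$, back-and-forth matches their orbitals, preserving order and kind.
If non-trivial orbitals of $r$ and $s$ are matched, we map the interval from $r$ to $\phi(r)$ order-isomorphically onto the interval from $s$ to $\psi(s)$ and extend equivariantly.
Thus $\phi$ and $\psi$ are conjugate.

For $r<s$ in $\Q\cup\set{\pm\infty}$ consider the following open condition on $\phi$: either $r,s$ lie in one orbital, or there are $r<u<a<b<v<s$ with $u,v$ fixed, $\phi(a)>a$ and $\phi(b)<b$.
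Together these conditions imply richness, so it suffices to see that each is dense.
If $r,s$ are not in one orbital, they are separated by a $\phi$-invariant cut of $\Q$, possibly with an empty side.
Given a finite $E\subs\Q$, pick $u<a<a'<b'<b<v$ in the gap of $E\cup\phi[E]\cup\set{r,s}$ containing this cut.
Then $\phi\restr{E}\cup\set{u\mapsto u,\ a\mapsto a',\ b\mapsto b',\ v\mapsto v}$ is increasing, and it extends to an automorphism satisfying the condition.
\end{proof}

\section{Creating periodic points}

In this section we introduce two properties of dc-automorphisms and show that both are typical.

\subsection{Anchored dc-automorphisms}

\begin{df}
A dc-automorphism is \emph{anchored} if every point of $\U$ is periodic or lies at a moving distance from a periodic point.
\end{df}

For the next three lemmas fix $f\in G_\phi$ and a nonempty finite set $F\subs\U$.
Write $u\equiv v$ if $d(u,t)=d(v,t)$ for all $t\in F$.
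By the ultrametric inequality,
\begin{equation}\label{eq:equiv}
    u\equiv v \quad\Longleftrightarrow\quad d(u,v)\leq\min\set{d(u,F),d(v,F)}.
\end{equation}
Call a point $y$ \emph{recurrent} if $f^iy\equiv f^jy$ for some $i<0<j$.

\begin{lm}\label{closing}
If $y$ is recurrent, then $y$ is periodic for some $g\in G_\phi$ that agrees with $f$ on $f^{-1}[F]$.
\end{lm}
\begin{proof}
Let $W$ be an $\equiv$-class visited by the orbit of $y$ at both a negative and a positive time.
Take the greatest $i\leq 0$ and the least $j>0$ such that $u=f^iy$ and $v=f^jy$ lie in $W$.
Every point outside $W$ is equidistant from $u$ and $v$.
Indeed, if, say, $d(w,u)<d(w,v)$, then $d(w,u)<d(u,v)\leq d(u,F)$, and so $w\equiv u$.
By Lemma~\ref{extension}, some $k\in\Iso(\U)$ sends $v$ to $u$ and fixes $F\cup\set{f^ny: i<n<j}$ pointwise.
Then $f^iy,\ldots,f^{j-1}y$ is a cycle of $g=kf$, and it contains $y$.
\end{proof}

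\begin{lm}\label{horizontal}
Let $h=f^N$ with $N\neq 0$. If all the distances $r_n=d(x,h^nx)$, $n\geq 1$, are fixed, then $x$ is recurrent.
\end{lm}
\begin{proof}
Put $x_i=h^ix$. Then $d(x_i,x_{i+n})=r_n$ for all $i\in\Z$, so $r_n\leq r_l$ whenever $l$ divides $n$.
Let $m=2\card{F}+1$ and $n=m!>m$.
In each of the lists
\[
    x_{-1},\ldots,x_{-m} \qquad\text{and}\qquad x_{n-1},\ldots,x_{n-m}
\]
the mutual distances are at least $r_n$.
Hence each $t\in F$ is at distance less than $r_n$ from at most one term of each list.
As $m>2\card{F}$, there is $1\leq i\leq m$ such that both $x_{-i}$ and $x_{n-i}$ are at distance at least $r_n=d(x_{-i},x_{n-i})$ from $F$.
By~\eqref{eq:equiv}, $x_{-i}\equiv x_{n-i}$.
\end{proof}

\begin{lm}\label{traps}
Every point is recurrent or lies at a moving distance from a recurrent point.
\end{lm}
\begin{proof}
Call a ball $B$ a \emph{trap} if $f^N[B]\subs B$ for some $N\neq 0$. We first show the following.
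\begin{itemize}
\item[$(*)$] If $z$ is not recurrent and $h=f^N$ with $N\neq0$, then there are $n\geq1$ and a moving distance $s\leq d(z,h^nz)$ such that $S_s(z)$ contains a trap.
\end{itemize}
By Lemma~\ref{horizontal}, $d(z,h^nz)$ is moving for some $n\geq1$.
Then $d(z,h^{-n}z)$, its image under $D_h^{-n}$, is a different moving distance.
Let $s=d(z,gz)$ be the smaller of the two, where $g\in\set{h^n,h^{-n}}$.
The larger one is $D_g^{-1}(s)$, so $d(gz,g^2z)=D_g(s)<s$.
Therefore $g$ maps the ball $B_s(gz)\subs S_s(z)$ into itself, which proves~$(*)$.

By $(*)$, it suffices to find a recurrent point in every trap $B$.
We use induction on $\card{B\cap F}$. Let $h[B]\subs B$, where $h=f^N$ and $N\neq0$.
If $B\cap F=\emptyset$, then any $z\in B$ satisfies $z\equiv h^2z$, so $hz\in B$ is recurrent.
Otherwise pick $z\in B\cap F$.
If $z$ is not recurrent, apply~$(*)$ to $z$ and $h$.
Since $z,h^nz\in B$, the resulting trap lies in $B\setminus\set{z}$, and the induction hypothesis applies to it.
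\end{proof}

\begin{prop}\label{anchored}
The anchored dc-automorphisms form a $G_\delta$ subset of $\Aut(\U)$ that meets every $G_\phi$ in a dense set.
\end{prop}
\begin{proof}
For a given $x\in\U$, the condition on $f$ that $x$ be periodic or at a moving distance from a periodic point is open.
It is dense in $G_\phi$ by Lemmas~\ref{traps} and~\ref{closing}, as $f^{-1}[F]$ may be any nonempty finite set.
Now apply the Baire category theorem in $G_\phi$.
\end{proof}

\subsection{Saturated dc-automorphisms}

\begin{df}
A \emph{task} for $f\in\Aut(\U)$ consists of a nonempty finite $f$-invariant set $A\subs\U$, a finite ultrametric space $B\supseteq A$ whose distances are all fixed by $D_f$, and an isometry $q$ of $B$ extending $f\restr{A}$.
A \emph{solution} is an isometric embedding $e\colon B\to\U$ that is the identity on $A$ and satisfies $eq=fe$.
We call $f$ \emph{saturated} if every task for $f$ has a solution.
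\end{df}

\begin{prop}\label{saturated}
The saturated dc-automorphisms form a $G_\delta$ subset of $\Aut(\U)$ that meets every $G_\phi$ in a dense set.
\end{prop}
\begin{proof}
Up to isomorphism over $A$, there are countably many triples $\seq{A,B,q}$.
For each of them, the set of those $f$ for which it is not a task or has a solution is open. We show that this set is dense in $G_\phi$.

Let $\seq{A,B,q}$ be a task for $f\in G_\phi$, let $F\supseteq A$ be a finite subset of $\U$, and put $C=F\cup f[F]$.
We may assume $B\cap C=A$. Give $B\cup C$ the usual amalgam metric, which extends those of $B$ and $C$ by
\[
    d(b,c)=\min_{a\in A}\max\set{d(b,a),d(a,c)} \qquad (b\in B,\ c\in C).
\]
This is an ultrametric, since the distance between two points is the least possible longest step of a chain joining them, each step being within $B$ or within $C$.
By the extension property we may assume $B\cup C\subs\U$.
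As $q$ and $f$ induce the same permutation of $A$, for $b\in B$ and $c\in F$ we get
\[
    d(qb,fc)=\min_{a\in A}\max\set{d(qb,qa),d(fa,fc)}=\phi(d(b,c)).
\]
By Lemma~\ref{extension}, $q\cup f\restr{F}$ extends to some $g\in G_\phi$, for which the inclusion of $B$ is a solution.
\end{proof}

\section{A generic dc-automorphism}

We now show that the two properties determine an element of $G_\phi$ up to conjugacy.

\begin{prop}\label{conjugate}
If $f,g\in G_\phi$ are anchored and saturated, then $kf=gk$ for some $k\in\Iso(\U)$.
\end{prop}
\begin{proof}
\emph{Periodic points.}
Being anchored, $f$ has a finite orbit $A$.
If $\card{A}>1$, consider the task of adding a fixed point at distance $\diam(A)$ from all points of $A$.
Thus $f$ has a fixed point in either case, and so does $g$.
Match these two points and continue by back-and-forth.
An equivariant isometry between nonempty finite invariant sets extends to any further finite orbit of $f$ because $g$ is saturated, and its inverse extends to any further finite orbit of $g$ because $f$ is saturated.
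We obtain an isometry $k$ of $\Per(f)$ onto $\Per(g)$ with $kf=gk$.

\emph{Spheres.}
An \emph{$f$-sphere} is a set $S_r(y)$ with $y\in\Per(f)$ and $r$ moving.
Let $S_r(y)$ and $S_{r'}(y')$ be $f$-spheres, and let $x\in S_r(y)$ and $x'\in S_{r'}(y')$.
The distance $d(y,y')$ is fixed, so it differs from $r$ and $r'$. Hence
\begin{equation}\label{eq:center}
    d(x,y')=\max\set{r,d(y,y')}.
\end{equation}
If $r=r'>d(y,y')$, the two spheres coincide.
Otherwise the chain $x,y,y',x'$ has a unique longest step, so
\begin{equation}\label{eq:spheres}
    d(x,x')=\max\set{r,d(y,y'),r'},
\end{equation}
and the spheres are disjoint.
Since $f$ is anchored, the $f$-spheres therefore partition $\U\setminus\Per(f)$.
The same holds for $g$, and by the criterion for coincidence, $S_r(y)\mapsto S_r(ky)$ is a well-defined bijection from $f$-spheres to $g$-spheres.

\emph{Extension of $k$.}
We have $f^n[S_r(y)]=S_{\phi^n(r)}(f^ny)$, and these spheres are distinct for distinct $n\in\Z$.
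Choose one sphere $S=S_r(y)$ from each $f$-orbit of $f$-spheres.
Choose also an isometry $k_S$ of $S$ onto $S_r(ky)$, by restricting any isometry of $\U$ that sends $y$ to $ky$.
Put
\[
    k=g^n k_S f^{-n} \quad\text{on } f^n[S], \qquad n\in\Z.
\]
Now $k$ is a bijection of $\U$ with $kf=gk$.
As $D_f=D_g$, it maps every $f$-sphere $S_r(y)$ isometrically onto $S_r(ky)$.
By~\eqref{eq:center} and~\eqref{eq:spheres}, it preserves all the remaining distances as well.
\end{proof}

Let $\Omega$ be the set of all anchored saturated dc-automorphisms.
Both properties are preserved by conjugation in $\Aut(\U)$, so Propositions~\ref{anchored}, \ref{saturated} and~\ref{conjugate} give the following.

\begin{tw}\label{cosets}
The set $\Omega$ is $G_\delta$ in $\Aut(\U)$. For every $\phi\in\Aut(\Qpos)$, the set $\Omega\cap G_\phi$ is comeager in $G_\phi$ and is a single orbit under conjugation by $\Iso(\U)$. \qed
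\end{tw}

As in~\cite{paper2}, the orbit of a point $x$ under $f$ is \emph{closed} if it is finite, and \emph{monotone} if $d(x,f^nx)$ is moving for some $n\geq1$.
We arrive at~\cite[Corollaries~5.10 and~5.13]{paper2}, with an explicit description of the class.

\begin{wn}\label{main}
The group $\Aut(\U)$ has a comeager conjugacy class. It consists of the anchored saturated $f$ such that $D_f$ is a generic automorphism of $\Qpos$.
Every orbit of such an $f$ in $\U$ is closed or monotone.
\end{wn}
\begin{proof}
Let $\Gamma\subs\Aut(\Qpos)$ be the comeager conjugacy class from Theorem~\ref{Truss}.
The set $D^{-1}[\Gamma]$ is comeager because $D$ is continuous and open, and $\Omega$ is a dense $G_\delta$ by Theorem~\ref{cosets}.
So $\Omega\cap D^{-1}[\Gamma]$ is comeager, and it is invariant under conjugation.
Let $f$ and $g$ belong to it.
Since $D$ is surjective, after conjugating $f$ we may assume $D_f=D_g$.
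Then $f$ and $g$ are conjugate by Theorem~\ref{cosets}.

Finally, let $x$ be a non-periodic point of $f$. It lies at a moving distance $r$ from a periodic point $y$, of period $n$ say.
Then $d(f^nx,y)=D_f^n(r)\neq r$, so $d(x,f^nx)=\max\set{r,D_f^n(r)}$ is moving.
\end{proof}

\begin{thebibliography}{99}

\bibitem{paper1}
A.~Barto\v{s}, W.~Kubi\'s, A.~Kwiatkowska, M.~Malicki,
\emph{Universal homogeneous two-sorted ultrametric spaces},
arXiv:2605.13608 (2026).

\bibitem{paper2}
A.~Barto\v{s}, W.~Kubi\'s, A.~Kwiatkowska, M.~Malicki,
\emph{Generic dc-automorphisms of two-sorted ultrametric spaces},
arXiv:2606.11498 (2026).

\bibitem{HHLS}
W.~Hodges, I.~Hodkinson, D.~Lascar, S.~Shelah,
\emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph},
J. London Math. Soc. (2) 48 (1993), 204--218.

\bibitem{Hol}
C.~Holland,
\emph{The lattice-ordered group of automorphisms of an ordered set},
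Michigan Math. J. 10 (1963), 399--408.

\bibitem{Iv}
A.~A.~Ivanov,
\emph{Generic expansions of $\omega$-categorical structures and semantics of generalized quantifiers},
J. Symbolic Logic 64 (1999), 775--789.

\bibitem{KaRzSi}
I.~Kaplan, T.~Rzepecki, D.~Siniora,
\emph{On the automorphism group of the universal homogeneous meet-tree},
arXiv:1904.05144.

\bibitem{KR}
A.~S.~Kechris, C.~Rosendal,
\emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures},
Proc. London Math. Soc. (3) 94 (2007), 302--350.

\bibitem{KuTr}
D.~Kuske, J.~K.~Truss,
\emph{Generic automorphisms of the universal partial order},
Proc. Amer. Math. Soc. 129 (2001), 1939--1948.

\bibitem{Mal}
M.~Malicki,
\emph{Generic elements in isometry groups of Polish ultrametric spaces},
arXiv:1312.6563.

\bibitem{T}
J.~K.~Truss,
\emph{Generic automorphisms of homogeneous structures},
Proc. London Math. Soc. (3) 65 (1992), 121--141.

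\end{thebibliography}

\end{document}
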